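\documentclass{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bx}{\bar x}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\dist}{\mathfrak D}
\newcommand{\res}{\mathcal R}

\begin{document}

\title{Blast waves in two and higher dimensions: a proof of double scaling for the Navier Stokes equations behind the front}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Double scaling in blast waves}
\institute{}
\maketitle

\begin{abstract}
Simulations and formal asymptotics indicate that a blast wave in a hard sphere gas consists of a bulk that obeys the Euler equations and a core governed by heat conduction. We prove that the radial Navier Stokes equations have stable solutions with this structure in every dimension $d\ge2$, for a virial equation of state and transport coefficients proportional to $\sqrt T$. The solutions occupy all the gas that has been shocked by a large time $t_0$, with the front represented by boundary data, and exist up to a time $t_0^{1+\vartheta}$. One formula describes the bulk, the core and the crossover. For $t$ comparable to $t_0$, its relative error is $O(t_0^{-7/40})$ in two dimensions and $O(t_0^{-41/350})$ in three. The core forgets its initial shape, with relaxation exponents $3/5$ and $6/7$, and approaches a unique profile that contains no adjustable constant.
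\end{abstract}

\section{Introduction}\label{sec:intro}

When energy $E_0$ is released at a point of a cold gas of density $\rho_0$, a shock moves out to the radius $R(t)\propto(E_0t^2/\rho_0)^{1/(d+2)}$. The Euler flow behind it is the self-similar solution of Taylor, von Neumann and Sedov (TvNS)~\cite{taylor,vn,sedov}. This solution has zero density and infinite temperature at the center, so dissipation cannot be negligible everywhere.

Molecular dynamics (MD) simulations of hard spheres do depart from the TvNS solution near the center~\cite{joy2,joy3}. Following work in one dimension~\cite{chak,ganapa}, Kumar and Rajesh~\cite{kr} integrated the Navier Stokes equations numerically in two and three dimensions and found agreement with MD. They concluded that solving the equations and taking the scaling limit are operations that do not commute. They also asked whether the TvNS solution becomes correct above some critical dimension.

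The most complete picture so far is the double scaling of Singh, Chakraborti, Dhar and Krapivsky~\cite{singh}, extended to inhomogeneous gases in Ref.~\cite{kr2}. The TvNS solution holds outside a core of radius $X(t)\ll R(t)$, with $X\sim t^{2/5}$ in two dimensions, and a second scaling solution holds inside. The exponents are obtained by balancing terms. The core equations are integrated numerically, with boundary values read from a numerical solution of the full equations. These works do not prove that the matching problem has a unique solution, that the core converges to it, or that any Navier Stokes solution has this form.

Matched expansions near the center go back at least to Sychev~\cite{sychev}. For cylindrical symmetry, Troyanova and Tupchiev~\cite{tt} report the construction and justification of expansions in the viscosity and conductivity. (We have seen only their abstract, which mentions neither temperature dependent coefficients nor steric effects.) Huang, Wu and Yuan~\cite{hwy} justify an expansion with a thermal layer for weak spherical shocks driven by a piston. There the density and temperature stay between positive constants, and the layer is a small correction. In a blast, the density contrast diverges and the core is fully nonlinear.

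In this paper, we prove double scaling for the equations of Ref.~\cite{kr} in the region behind the front, in all dimensions $d\ge2$ and with a uniform error bound. We also determine the rate at which the core becomes universal. We do not resolve the viscous structure of the front. It enters through boundary data, which may differ from their TvNS values by much more than the Knudsen number.

Section~\ref{sec:hydro} sets up the equations and the outer and inner solutions. Section~\ref{sec:results} states and proves the main result, and Sec.~\ref{sec:summary} discusses its consequences and limits. The lemmas on the outer and inner solutions are proved in the appendices.

\section{Hydrodynamics and the two scaling solutions}\label{sec:hydro}

\subsection{Hydrodynamics}

We set the Boltzmann constant and the particle mass to one. The internal energy per unit mass is $cT$ with $c=d/2$, and the pressure is $p=\rho TZ(\rho)$. We assume that $Z$ is smooth and non-decreasing, with
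\be\label{Z}
Z(0)=1,\qquad (d-2)\,Z\big(\rho_0(2-2/d)\big)<d^2 .
\ee
The inequality is automatic for $d=2$ and for the ideal gas. It also holds for the ten-term virial equation of state used in Ref.~\cite{kr} with $d=3$ and $\rho_0=0.4$, since $Z(8/15)<4$.

For radial flow the viscous stress is $2\mu\nabla\vec u+(\nu-2\mu)(\nabla\cdot\vec u)\mathbb I$ and the heat flux is $-\lambda\nabla T$, where
\be
\mu=C_1\sqrt T,\qquad \lambda=C_2\sqrt T,\qquad \nu=C_3\sqrt T,\qquad C_i>0 .
\ee
Reference~\cite{kr} has $C_3=2C_1$. Zero bulk viscosity, as in Ref.~\cite{singh}, is $C_3=2(1-1/d)C_1$.

We use the mass coordinate $m=\int_0^r\rho\,r^{d-1}dr$, with unknowns $r(m,t)$ and $T(m,t)$. Put $V=r^d/d$, so that $v=1/\rho=V_m$ and $u=r_t$. The Navier Stokes equations become
\begin{align}
&r^{1-d}r_{tt}+G_m+2(d-1)\frac{r_t}{r}\,\mu_m=0, && G=p-\nu\frac{v_t}{v},\label{mom}\\
&cT_t+pv_t-Q_m-v\Phi=0, && Q=\lambda\,r^{2d-2}\,\frac{T_m}{v}.\label{en}
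\end{align}
The viscous heating $\Phi=2\mu[u_r^2+(d-1)u^2/r^2]+(\nu-2\mu)(\nabla\cdot\vec u)^2$ is $\sqrt T$ times a quadratic form in $v_t/v$ and $r_t/r$. A solution is called smooth if it is smooth in Cartesian coordinates. In particular $u=\partial_r\rho=\partial_rT=0$ at $r=0$.

Table~\ref{tab} lists the exponents used below. They satisfy $b>d+2a$ and $b(h-\alpha)=1+(d-3)\alpha$.

\begin{table}
\caption{\label{tab}The exponents and their values in two and three dimensions.}
\begin{tabular}{llll}
\hline\noalign{\smallskip}
Exponent & Role & $d=2$ & $d=3$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$\delta=2/(d+2)$ & front radius & $1/2$ & $2/5$\\
$\alpha=2d/(d+2)^2$ & TvNS particle paths near $r=0$ & $1/4$ & $6/25$\\
$a=d^2/4$ & TvNS singularity $T\sim r^{-2a}$ & $1$ & $9/4$\\
$b=2+3a$ & tail of the core profile & $5$ & $35/4$\\
$h=\delta(1-1/b)$ & core radius & $2/5$ & $62/175$\\
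$\beta=(d+2a)(h-\alpha)$ & relaxation of the core & $3/5$ & $6/7$\\
$\kappa=\delta(2d+2+a)/(4b)$ & error bound & $7/40$ & $41/350$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

\subsection{The outer solution}

The subscript $E$ denotes the TvNS solution, and $\xi=r_E/R(t)$. Near the center this solution reduces to a power law flow
\be\label{power}
P=P_0t^{-d\delta},\qquad T_\infty=A^2t^{-2\alpha}(r/t^\alpha)^{-2a},\qquad \rho_\infty=P/T_\infty .
\ee
The particle paths $r_\infty(m,t)\propto t^\alpha$ of this flow are given by $m=\rho_\infty r^d/(d+2a)$.

\begin{lemma}\label{lem:outer}
Under Eq.~\eqref{Z} the TvNS solution exists and is smooth for $0<\xi\le1$. There are constants $A,P_0>0$ such that
\[
I_E:=\ln(r_E/r_\infty)=O(\xi^{2a}),\qquad p_E/P-1=O(\xi^{2+2a}).
\]
Both bounds persist under any number of derivatives $m\partial_m$ and $t\partial_t$.
\end{lemma}

\subsection{The inner solution}

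We define the inner flow by putting $p=P(t)$, $Z=1$ and $\Phi=0$ in Eq.~\eqref{en}. The resulting equation is $c\dot P+(c+1)P\nabla\cdot\vec u=\nabla\cdot(\lambda\nabla T)$, which integrates to $u=\alpha r/t+\lambda T_r/[(c+1)P]$. Introduce
\be\label{X}
X(t)=\left[\frac{C_2A^3}{(c+1)(h-\alpha)P_0}\right]^{1/b}t^h,\qquad \eta=\frac r{X(t)},\qquad \ell=\Big(\frac t{t_0}\Big)^{h-\alpha},
\ee
and write
\be\label{inner}
T_\inn=T_\infty(X,t)\,g^2,\qquad \rho_\inn=\frac P{T_\inn},\qquad u_\inn=\frac Xt\big[\alpha\eta+2(h-\alpha)g^2g_\eta\big].
\ee
Conservation of mass is then the single equation
\be\label{g}
\ell\,\partial_\ell g=g^3\Delta g+\eta g_\eta+ag,\qquad g|_{\ell=1}=g_0,
\ee
where $\Delta$ is the Laplacian in $\eta$. We call $g_0$ a \emph{cap} if it is smooth, positive and radial, and equals $\eta^{-a}$ for large $\eta$. A cap is thus an arbitrary smoothing of the TvNS singularity.

\begin{lemma}\label{lem:F}
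There is exactly one smooth positive radial function $F$ with
\be\label{F}
F^3\Delta F+\eta F'+aF=0,\qquad \lim_{\eta\to\infty}\eta^aF=1 .
\ee
It is decreasing, and $U:=-F^2F'/\eta$ satisfies $0<U\le U(0)=a/d$. For $\eta\ge1$ and all $j\ge0$, $(\eta\partial_\eta)^j\ln(\eta^aF)=O(\eta^{-b})$.
\end{lemma}

\begin{lemma}\label{lem:g}
For every cap, Eq.~\eqref{g} has a smooth radial solution for all $\ell\ge1$, with the following properties uniformly in $\ell$.

(a) The solution lies between two positive multiples of $(1+\eta)^{-a}$. Its Cartesian and $\ell\partial_\ell$ derivatives of all orders are bounded for bounded $\eta$. For $\eta\ge1$, $(\eta\partial_\eta)^j(\ell\partial_\ell)^k\ln(\eta^ag)=O(\eta^{-b})$.

(b) For every $\sigma<d+2a$, $\ |g/F-1|+|g^2g_\eta/\eta+U|\le C_\sigma\ell^{-\sigma}$.
\end{lemma}

\section{Results}\label{sec:results}

\subsection{Main result}

Let $M=\rho_0R(t_0)^d/d$, so that the ball $m\le M$ contains all the gas shocked by the time $t_0$. On its surface we prescribe
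\be\label{bc}
r(M,t)=r_E(M,t)\,e^{\psi_1(t)},\qquad T(M,t)=T_E(M,t)\,e^{\psi_2(t)} .
\ee
Here the $\psi_i$ are any smooth functions with $|(t\partial_t)^k\psi_i|\le t_0^{-3\delta/5}$ for $0\le k\le4d+10$. For comparison, the ratio of the ambient mean free path to $R(t_0)$ is of order $t_0^{-\delta}$.

\begin{theorem}\label{thm}
Fix $d\ge2$, an equation of state obeying Eq.~\eqref{Z}, the constants $E_0,\rho_0,C_i$, a cap $g_0$, and $s\in(1,2)$. There are $C,\vartheta>0$ such that, for all large $t_0$, Eqs.~\eqref{mom}, \eqref{en} and \eqref{bc} have a smooth solution for $0\le m\le M$ and $st_0\le t\le t_0^{1+\vartheta}$ with the following properties.

(i) At every point $(r,t)$ of the ball,
\begin{multline}\label{main}
\Big|\frac{\rho\,\rho_\infty}{\rho_E\,\rho_\inn}-1\Big|+\Big|\frac{T\,T_\infty}{T_E\,T_\inn}-1\Big|+\Big|\frac p{p_E}-1\Big|+\frac tr\Big|u-u_E-u_\inn+\frac{\alpha r}t\Big|\\
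\le C\,(t/t_0)^C\,t_0^{-\kappa}\le t_0^{-\kappa/2}.
\end{multline}

(ii) For every $\beta'<\beta$, with $\mathcal E=(t/t_0)^{-\beta'}+t_0^{-\kappa/2}$ and uniformly in the ball,
\begin{align}
T&=T_E\,[\eta^aF(\eta)]^{2}\,[1+O(\mathcal E)],\qquad \rho=\rho_E\,[\eta^aF(\eta)]^{-2}\,[1+O(\mathcal E)],\nonumber\\
u&=u_E-\frac rt\,\big[2(h-\alpha)U(\eta)+O(\mathcal E)\big].\label{univ}
\end{align}

(iii) The solution is stable. Every smooth radial solution that obeys Eq.~\eqref{bc} and has $\dist(st_0)=O(t_0^{-\kappa})$, where $\dist$ is the distance defined in Eq.~\eqref{dist}, exists on the same interval and obeys bounds of the same form.
\end{theorem}

At $r=0$ these expressions are understood by continuity. Since $s$ can be as close to $1$ as we wish, the core may start from a shape as close as we wish to any given cap.

The proof uses the usual strategy for viscous limits~\cite{gx}: we build an approximate solution and show that it is stable. The difficulty is that the sound speed divided by the core radius is much larger than $1/t$, so an estimate in the variable $r$ has a diverging growth rate. In the mass coordinate, and with only time derivatives taken, the growth rate is $O(1/t)$.

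\subsection{The approximate solution}\label{sec:approx}

Let $r_\inn(m,t)$ be the particle paths of the inner flow, $I_\inn=\ln(r_\inn/r_\infty)$, and $m_c=\rho_\infty(X,t)X^d$. For small $\vartheta$, $m_c/M\to0$ uniformly on $t_0\le t\le t_0^{1+\vartheta}$ as $t_0\to\infty$. Take a smooth cutoff $\chi$ equal to $1$ on $[0,1/3]$ and $0$ on $[2/3,\infty)$. With $\chi_c=\chi(m/m_c)$ and $\chi_M=\chi(m/M)$, define
\begin{align}
\ln\tilde r&=\ln r_\infty+\chi_MI_\inn+(1-\chi_c)I_E, & \tilde v&=\tilde r^{d-1}\tilde r_m,\nonumber\\
\tilde p&=P+(1-\chi_c)(p_E-P), & \tilde T&=\tilde p\,\tilde v/Z(1/\tilde v).\label{approx}
\end{align}
To satisfy Eq.~\eqref{bc}, we then multiply $\tilde r$ and $\tilde T$ by $e^{(1-\chi_M)\psi_1}$ and $e^{(1-\chi_M)\psi_2}$, and recompute $\tilde v$ and $\tilde p$. Near the center $\tilde r=r_\inn$ and $\tilde T=T_\inn/Z(\rho_\inn)$, so the approximation is smooth.

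We work on one interval $[t_j,2t_j]$ at a time, where $t_j=2^jt_0$. We measure time in units of $t_j$, length in units of $R(t_j)$, and temperature in units of $R(t_j)^2/t_j^2$. Then $1\le t\le2$, the TvNS solution is independent of $j$ and $t_0$, and each $C_i$ is multiplied by $\epsilon=1/R(t_j)$. The constants implied by $O$, $\lesssim$ and $\asymp$ (two-sided bounds) never depend on $j$ or $t_0$.

We label particles by $x=\tilde r(m,1)\lesssim1$ and put
\be
x_c=\epsilon^{1/b},\quad \bx=x+x_c,\quad L=\epsilon^{1/2}\bx^{-3a/2},\quad n=\epsilon\bx^{-a},\quad \iota=(x_c/\bx)^{d+2a}.
\ee
Here $x_c\asymp X$, $L$ is the local diffusion length, and $n$ is the size of the viscosities. Since $3a/2>d-1$,
\be\label{scales}
n=\bx^{2a}L^2\le x_c^{2+2a},\qquad L^2/\bx^2\le\iota\le1,\qquad L\bx^{d-1}\gtrsim\epsilon^{1/2}.
\ee

By Lemma~\ref{lem:g}(a) and $b>d+2a$, the inner flow has
\[
m/m_c=\int_0^\eta g^{-2}\eta^{d-1}d\eta=\eta^{d+2a}/(d+2a)+O(1).
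\]
Inverting this relation and using Lemma~\ref{lem:outer}, we find for $m\ge m_c/3$
\be\label{II}
I_\inn=O(\iota),\qquad I_E=O(\bx^{2a}),\qquad p_E-P=O(\bx^{2+2a}).
\ee
The same bounds hold for all derivatives $m\partial_m$ and $\partial_t$. At each point at least one of $\iota$ and $\bx^{2a}$ is small, so the approximation is close to the outer or to the inner flow. Hence
\be\label{bg}
\tilde r\asymp x,\qquad \tilde v\asymp\tilde T\asymp\bx^{-2a},\qquad \tilde v\,dm\asymp\tilde T\,dm\asymp x^{d-1}dx .
\ee
For the same reason, the time derivatives of $\ln\tilde r$, $\ln\tilde v$ and $\ln\tilde T$ up to order $4d+10$ are bounded. So are $\bx\,\partial_x\ln\tilde T$ and its time derivatives.

Let $\tilde r^{1-d}\tilde T^{1/2}R_u$ and $\tilde TR_e$ be the left sides of Eqs.~\eqref{mom} and \eqref{en}, evaluated on the approximation. Put $K=4d+8$ and $\res=\sum_{k\le K}(|\partial_t^kR_u|+|\partial_t^kR_e|)$, and let $\|\cdot\|$ be the norm of $L^2(x^{d-1}dx)$.

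\begin{lemma}\label{lem:res}
For $1\le t\le2$, $\ \sup_x\res+\epsilon^{-1/4}\|\res\|\le e_j:=C\,2^{Cj}t_0^{-\kappa}$.
\end{lemma}

\begin{proof}
The specific entropy is $\mathsf s=c\ln p+(c+1)\ln v+\mathsf s_1(\rho)$, with $\mathsf s_1$ smooth and $\mathsf s_1(0)=0$. In terms of it, $R_e=\partial_t\tilde{\mathsf s}-(\tilde Q_m+\tilde v\tilde\Phi)/\tilde T$. All the bounds below persist under $K$ time derivatives.

First let $m_c\le m\le M/3$. Expressed through $I_\inn$, $I_E$ and their $m\partial_m$ derivatives, $\ln\tilde v-\ln v_E-\ln(v_\inn/v_\infty)$ is a smooth function that vanishes when either $I_\inn$ or $I_E$ vanishes identically. It is therefore $O(\iota\bx^{2a})$, and so is $\mathsf s_1(\tilde\rho)-\mathsf s_1(\rho_E)$. The TvNS flow conserves $\mathsf s$, and the power law flow conserves $P^cv_\infty^{c+1}$. The inner energy equation thus gives
\[
\partial_t\tilde{\mathsf s}=(c+1)\,\partial_t\ln(v_\inn/v_\infty)+O(\iota\bx^{2a})=\partial_mQ_\inn/T_\inn+O(\iota\bx^{2a}).
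\]
By Eq.~\eqref{II}, $\tilde Q_m/\tilde T$ differs from its inner value by $O(\bx^{2a}L^2/\bx^2)$. The viscous heating contributes $O(n)$. So $R_e=O(\iota\bx^{2a})$.

Next multiply Eq.~\eqref{mom} by $\tilde r^{d-1}$ and subtract the Euler equation. Since $\tilde p=p_E$, what remains is $\partial_t^2(\tilde r-r_E)+(\tilde r^{d-1}-r_E^{d-1})\partial_mp_E=O(\iota\bx)$, together with viscous terms of size $\tilde vn/\bx\lesssim\iota\bx$. So $R_u=O(\iota\bx^{1+a})$.

For $m\le m_c$ we have $\iota\asymp1$. The approximation differs from the inner flow by a relative amount $O(x_c^{2a})$ that is smooth on the scale $x_c$. Each term of Eq.~\eqref{mom}, multiplied by $\tilde r^{d-1}$, is $O(x_c)$. The same two bounds follow.

Since $a\ge1$, we have shown that $\res\lesssim\iota\bx^{1+a}$ for $m\le M/3$. This function has supremum $x_c^{1+a}$ and norm $O(x_c^{d/2+1+a})$, and
\[
x_c^{1+a}\le\epsilon^{-1/4}x_c^{d/2+1+a}=x_c^{(2d+2+a)/4}\lesssim t_0^{-\kappa}.
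\]

Finally let $m\ge M/3$. Here $x\gtrsim2^{-\delta j}$, and the approximation differs from the TvNS flow by a relative amount $O(\iota+t_0^{-3\delta/5})$. The dissipative terms contribute $O(\iota)$. So $\res\lesssim2^{Cj}(x_c^{d+2a}+t_0^{-3\delta/5})$. This suffices, because $d+2a\ge d/2+1+a$ and $3\delta/5-\delta/4\ge\kappa$ for $d\ge2$. \qed
\end{proof}

\subsection{Stability}\label{sec:stab}

For any quantity $B$, write $[B]_k=\partial_t^k(B-\tilde B)$ at fixed $m$. Define
\[
\phi_k=\frac{[v]_k}{\tilde v},\quad \theta_k=\frac{[T]_k}{\tilde T},\quad \zeta_k=\frac{[V]_k}{\tilde V},\quad N_k=\sum_{i\le k}\big(|\phi_i|+|\theta_i|+|\zeta_i|+L|\partial_x\theta_i|\big).
\]
Put $S=N_{K-1}+|\phi_K|+|\theta_K|+|\zeta_K|$ and $w=\bx^ax\zeta_{K+1}$. The energy and the dissipation of the perturbation are
\[
E=\|S\|^2+\|w\|^2,\qquad D=\|n^{1/2}\phi_{K+1}\|^2+\|L\partial_x\theta_K\|^2 .
\]
Let $J=2d+5$, so that $2J=K+2$ and $J+2d=K-3$. The distance from the approximation is
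\be\label{dist}
\dist=\epsilon^{-1/4}E^{1/2}+\sum_{i=0}^d\ \sup_x\ (x/\bx)^{i/2}N_{J+2i}.
\ee

\begin{proposition}\label{prop}
There are $e_*,C>0$ such that the following holds for small $\epsilon$. If a smooth solution of Eqs.~\eqref{mom}, \eqref{en} and \eqref{bc} has $e:=\dist(t')+e_j\le e_*$ at some $t'\in[1,2)$, then it extends to $[t',2]$ with $\dist\le Ce$. The same is true if the sources $\chi_0(t)\,r^{1-d}\tilde T^{1/2}R_u$ and $\chi_0(t)\,\tilde TR_e$ are put on the right of Eqs.~\eqref{mom} and \eqref{en}, for a fixed smooth function $\chi_0$.
\end{proposition}

\begin{proof}
We argue on a time interval where $\sup_xN_J\le1/2$, and remove this assumption in Step 4.

\emph{Step 1: the differentiated equations.} Because $V_m=v$, the function $\zeta_k$ is the mean of $\phi_k$ over $(0,m)$ with weight $\tilde v$. Hardy's inequality, and the fact that $n$ decreases with $x$, give
\be\label{hardy}
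\|\zeta_k\|\lesssim\|\phi_k\|,\qquad \|n^{1/2}\zeta_{K+1}\|\lesssim D^{1/2}.
\ee

Divide any term of the equations by its size according to Eq.~\eqref{bg}. The result is a smooth function of $\phi_0,\theta_0,\zeta_0$, and a polynomial in their time derivatives and in $L\partial_x\theta_0$. Its coefficients have bounded time derivatives. After $K$ differentiations in time, the orders in any product add up to at most $K+2=2J$. All factors but one are therefore bounded, and every difference is bounded linearly in the perturbation.

Using $r^{1-d}r_{tt}=r^{2-2d}V_{tt}-(d-1)r^{2-3d}V_t^2$, and regarding $p$ as a function of $(v,T)$, we obtain
\begin{align}
[r^{1-d}r_{tt}]_K&=r^{2-2d}[V]_{K+2}+x^{2-d}\,O(|\zeta_{K+1}|+S),\label{e1}\\
[G]_K&=p_v[v]_K+p_T[T]_K+B_0-(\nu/v)[v]_{K+1}+O(nS),\label{e2}\\
[\mu_xr_t/r]_K&=(n/L)\,O(|\zeta_{K+1}|+L|\partial_x\theta_K|+S),\label{e3}\\
[pv_t-v\Phi]_K&=p[v]_{K+1}+\tilde T\,O(S+n|\phi_{K+1}|+n|\zeta_{K+1}|),\label{e4}\\
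[Q]_K&=x^{d-1}L\,\big(\mathcal K L\partial_x\theta_K+O(S)\big),\qquad \mathcal K\asymp1.\label{e5}
\end{align}
Here $B_0=[p]_K-p_v[v]_K-p_T[T]_K$ contains only $\phi_k,\theta_k$ with $k<K$. Thus $B_0=O(N_{K-1})$ and $\partial_tB_0=O(S)$. The same expansions hold at lower orders. The residuals and the optional sources contribute $x^{1-d}\bx^{-a}O(\res+S)$ to the momentum equation and $\tilde T\,O(\res)$ to the energy equation.

\emph{Step 2: the energy estimate.} Apply $[\,\cdot\,]_K$ to Eqs.~\eqref{mom} and \eqref{en}. Multiply them by $[V]_{K+1}$ and $[T]_K/T$ respectively, add, and integrate over $m$. Then integrate the terms with $G$ and $Q$ by parts. There are no boundary terms, since $[V]_{K+1}=[T]_K=0$ at $m=M$ and $[V]_{K+1}=[Q]_K=0$ at $m=0$.

The terms $-p_T[T]_K[v]_{K+1}$ and $(p/T)[T]_K[v]_{K+1}$ cancel exactly, because $p_T=p/T$. Viscosity in Eq.~\eqref{e2} and conduction in Eq.~\eqref{e5} give positive terms whose sum is comparable to $D$. Since $n/L=n^{1/2}\bx^a$, the contribution of Eq.~\eqref{e3} is at most a constant times
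\[
\int n^{1/2}\big(|\zeta_{K+1}|+L|\partial_x\theta_K|+S\big)\,|w|\,x^{d-1}dx\lesssim E+(ED)^{1/2}.
\]
By Eqs.~\eqref{bg} and \eqref{hardy}, the remainder in Eq.~\eqref{e1} contributes $O(E)$. Those in Eqs.~\eqref{e2}, \eqref{e4} and \eqref{e5} contribute $O(E+(ED)^{1/2})$, and the sources contribute $O(E+E^{1/2}\|\res\|)$. Hence, for some $c_0>0$,
\[
\dot H+c_0D\lesssim E+(ED)^{1/2}+\|\res\|^2,
\]
where
\[
H=\int\Big(\frac{r^{2-2d}}2[V]_{K+1}^2-\frac{p_v}2[v]_K^2+\frac c{2T}[T]_K^2-B_0[v]_K\Big)dm .
\]
The first three terms of $H$ are the quadratic part of the relative entropy~\cite{dafermos}. They are comparable to $\|w\|^2+\|\phi_K\|^2+\|\theta_K\|^2$, because $-p_v=\rho^2T(\rho Z)'\asymp1/\tilde v$.

The lower order energy $E_1=\sum_{k<K}(\|\phi_k\|^2+\|\theta_k\|^2+\|L\partial_x\theta_k\|^2)$ obeys $\dot E_1\lesssim E+(ED)^{1/2}$, by direct differentiation. For a large constant $C'$ we have $H+C'E_1\asymp E$. Young's and Gronwall's inequalities and Lemma~\ref{lem:res} now give
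\be\label{L2}
E^{1/2}+\|\res\|\lesssim\epsilon^{1/4}e .
\ee

\emph{Step 3: pointwise bounds.} Let $k\le K-3$, $\Pi_k=[Q]_k/(x^{d-1}L)$ and $\Psi_k=(\theta_k,[G]_k,\Pi_k)$. Then $|\Psi_k|\lesssim N_{k+1}$. Solving Eqs.~\eqref{mom} and \eqref{en} for $G_m$ and $Q_m$ gives
\be\label{space}
L|\partial_x\theta_k|+L|\partial_x[G]_k|+x^{1-d}|\partial_x[Q]_k|\lesssim N_{k+2}+\res .
\ee
With $l=\min(x,L)$ it follows that $l|\partial_x\Psi_k|\lesssim N_{k+2}+\res$. By Eq.~\eqref{scales}, $l\ge Lx/\bx$ and so $lx^{d-1}\gtrsim\epsilon^{1/2}(x/\bx)^d$. The one-dimensional Sobolev inequality on $[x-l/2,x]$ and Eq.~\eqref{L2} yield
\be\label{first}
|\Psi_k|\lesssim(lx^{d-1})^{-1/2}\epsilon^{1/4}e\lesssim e\,(\bx/x)^{d/2}.
\ee
We remove the singular factor by alternating two implications. Each bound in them is meant on the whole time interval.

(A) \emph{Let $0\le i\le d$. If $|\Psi_k|\lesssim e(\bx/x)^{i/2}$ for all $k\le J+2i$, then $N_{J+2i}\lesssim e(\bx/x)^{i/2}$.}

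As in the one-dimensional theory~\cite{ks}, the definition of $G$ is a relaxation equation for the specific volume. By Eq.~\eqref{e2} at order $k$, with a mean value of $p_v$ when $k=0$,
\[
\frac{\nu\tilde v}v\,\partial_t\phi_k+\gamma_k\phi_k=O\Big(|[G]_k|+\sum_{k'\le k}|\theta_{k'}|+\sum_{k'<k}|\phi_{k'}|\Big),
\]
where $\gamma_k=-p_v\tilde v+O(n)\gtrsim1$. At fixed $x$, $|\phi_k|$ is therefore bounded by its value at $t'$ plus a constant times the supremum of the right side, however small $\nu$ is. The value at $t'$ is controlled by $\dist(t')$. Induction on $k$ bounds $\phi_k$, and averaging bounds $\zeta_k$, since $i/2<d$. Equation~\eqref{e5} at order $k$ then bounds $L\partial_x\theta_k$, again by induction.

(B) \emph{Let $1/2\le\sigma\le d/2$. If $N_{k+2}\lesssim e(\bx/x)^\sigma$, then $|\Psi_k|\lesssim e(\bx/x)^{\sigma-1/2}$.}

For $x\ge x_c$ this is Eq.~\eqref{first}. For $x\le x_c$ we have $L\asymp x_c$ and $\res\le e$. Integrating Eq.~\eqref{space} from $x_c$ or from $0$ gives
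\begin{align*}
|\theta_k|+|[G]_k|&\lesssim e+\frac e{x_c}\int_x^{x_c}(x_c/y)^\sigma dy\lesssim e\,(x_c/x)^{\sigma-1/2},\\
|\Pi_k|&\lesssim\frac e{x_cx^{d-1}}\int_0^x(x_c/y)^\sigma y^{d-1}dy\lesssim e\,(x_c/x)^{\sigma-1}.
\end{align*}

Equation~\eqref{first} is the hypothesis of (A) for $i=d$, and each use of (B) lowers $i$ by one. Together with Eq.~\eqref{L2}, this proves $\dist\le Ce$.

\emph{Step 4: continuation.} We use the classical local theory, at fixed $\epsilon$. A radial field has $\nabla\nabla\cdot\vec u=\Delta\vec u$. So in Cartesian Lagrangian coordinates, $T$ and the components of $\vec u$ solve scalar parabolic Dirichlet problems on a fixed ball, coupled through coefficients and lower order terms. The usual contraction argument, based on Ref.~\cite[Ch.~IV]{lsu}, applies in any dimension (see Ref.~\cite{tani} for compressible flow). It shows that smooth, positive, compatible data have a unique smooth solution. This solution continues as long as $\rho^{\pm1}$, $T^{\pm1}$, $\nabla\rho$ and the first two space derivatives of $\vec u$ and $T$ stay bounded.

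The bound on $N_J$ controls $\rho^{\pm1}$, $T^{\pm1}$, $\nabla\vec u$, $\nabla T$, $r_{tt}$ and $T_t$. Equations~\eqref{mom} and \eqref{en} then control $G_x$ and $\Delta T$. Differentiating $\nu(\ln v)_t=p-G$ in $x$ gives a linear ordinary differential equation in time for $\partial_x\ln v$. It bounds $\nabla\rho$ and $\nabla\nabla\cdot\vec u$. For radial fields, bounds on $\Delta T$ and $\nabla\nabla\cdot\vec u$ imply bounds on all second derivatives.

So the solution continues while $\sup N_J\le1/2$. If $Ce_*\le1/4$, Step 3 shows that this threshold is never reached. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

Choose $\chi_0$ equal to $1$ for $t/t_0$ near $1$, and equal to $0$ for $t/t_0\ge s$. While $\chi_0=1$, the approximation itself solves the problem with sources, and $\dist=0$. Proposition~\ref{prop} extends this solution to $2t_0$. From $st_0$ onwards it solves Eqs.~\eqref{mom} and \eqref{en} exactly.

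At the common endpoint of two consecutive intervals, the two definitions of $\dist$ agree up to a constant factor. Iterating the proposition gives
\be\label{iter}
\dist(t)\le C(t/t_0)^Ct_0^{-\kappa}
\ee
for as long as the right side is small. This covers $t\le t_0^{1+\vartheta}$ if $C\vartheta<\kappa/2$. The same iteration applies to every solution in (iii). In particular $r/\tilde r-1$, $v/\tilde v-1$, $T/\tilde T-1$ and $t(u/r-\tilde u/\tilde r)$ all obey Eq.~\eqref{iter}.

The functions $\ln(\rho_E\rho_\inn/\rho_\infty)$, $\ln(T_ET_\inn/T_\infty)$, $\ln p_E$, $tu_E/r$ and $tu_\inn/r$ have bounded derivatives with respect to $\ln r$. It therefore remains to verify Eq.~\eqref{main} for the approximation.

For $m_c\le m\le M/3$, the proof of Lemma~\ref{lem:res} gives, at equal $m$,
\[
\ln\tilde T=\ln T_E+\ln T_\inn-\ln T_\infty+O(\iota\bx^{2a}).
\]
Now evaluate the three terms on the right at the common radius $\tilde r$. Up to $O(\iota\bx^{2a})$, they change by $-2aI_\inn$, $-2aI_E$ and $2a(I_\inn+I_E)$, and these changes cancel. The density is treated in the same way.

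At equal $m$ we also have exactly $\tilde p=p_E$ and $\tilde u/\tilde r=u_E/r_E+u_\inn/r_\inn-\alpha/t$. Moving to the common radius again costs $O(\iota\bx^{2a})$. For $m\le m_c$ all the discrepancies are $O(x_c^{2a})$. These errors are admissible, since $\iota\bx^{2a}\le x_c^{2a}\lesssim t_0^{-\kappa}$. For $m\ge M/3$ the discrepancies are $O(\iota+t_0^{-3\delta/5})=O(e_j)$.

This proves (i). Part (ii) follows from Lemma~\ref{lem:g}(b), because $T_\inn/T_\infty=\rho_\infty/\rho_\inn=(\eta^ag)^2$. Both arguments use only Eq.~\eqref{iter}, so (iii) follows as well. \qed

\section{Summary and discussion}\label{sec:summary}

We have shown that the Navier Stokes equations for hard spheres have stable solutions in which the TvNS flow is multiplied by a universal core factor, with an error that is small uniformly down to $r=0$. For these solutions, three issues raised by Ref.~\cite{kr} can be decided.

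The first is the order of limits. Let $t_0\to\infty$ with $t/t_0$ and $r/R(t)>0$ fixed. Then $\eta\to\infty$, and Eq.~\eqref{main} shows that the scaled fields converge to the TvNS functions. Solving first and scaling afterwards thus gives the Euler answer everywhere except at $r=0$, although $\partial_rT=0$ holds there at all times. This agrees with the numerical findings of Ref.~\cite{singh}. The convergence is slow, since $X/R$ decays as $t^{-1/10}$ in two dimensions and as $t^{-8/175}$ in three.

The second is the critical dimension. There is none. For every $d\ge2$, the ratio $T/T_E$ falls from $1$ to $0$ across a core whose relative size decays as $t^{-8/[(d+2)(3d^2+8)]}$.

The third is the dependence on the transport coefficients. Equation~\eqref{univ} gives $T(0,t)=F(0)^2\,T_\infty(X,t)\,[1+O(\mathcal E)]$, where $F(0)$ depends only on $d$. To leading order,
\[
T(0,t)\propto C_2^{-2/5}\,t^{-4/5}\quad(d=2),\qquad T(0,t)\propto C_2^{-18/35}\,t^{-174/175}\quad(d=3).
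\]
The viscosities affect only the error term. The equation of state enters the core only through the TvNS constants $A$ and $P_0$. The pressure has no core correction at leading order, which accounts for its insensitivity to $C_1$ and $C_2$ in Ref.~\cite{kr}.

The theorem concerns radial flow, from data whose velocity and pressure are adjusted to the cap, on a long but finite time interval. We have not proved that a localized deposit of energy in the whole space evolves into such a state. That would require control of the early stage of the explosion and of the viscous front in a gas at zero temperature. The theorem also does not address the derivation of hydrodynamics from particle dynamics. Reference~\cite{singh} finds that the MD and Navier Stokes profiles differ in the core, and Eq.~\eqref{univ} allows this difference to be examined without fitting.

\appendix

\section{The TvNS solution with steric effects}

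In this appendix we prove Lemma~\ref{lem:outer}. The variables are chosen so that Sedov's energy integral~\cite{sedov} holds identically. Let $R\propto t^\delta$, and let a prime denote the derivative with respect to $\ln[md/(\rho_0R^d)]\le0$. For unknowns $\rho$ and $q$, put
\[
N=c+q+Z,\qquad W=(c+q)/N,\qquad z=\rho\,dZ/d\rho\ge0,
\]
and solve
\begin{align}
\Big(1+\frac{zW}Z\Big)(\ln\rho)'-\frac qN(\ln q)'&=W,\label{A1}\\
\Big(\frac Zc+\frac{2z}N\Big)(\ln\rho)'+\Big(1-\frac{2q(1-W)}{c+q}\Big)(\ln q)'&=1+\frac{1-W}c,\label{A2}
\end{align}
together with $(\ln\xi)'=(1-W)/d$. At the front take $\xi=1$, $q=c$ and $\rho=\rho_s$, where $\rho_s$ is the unique root of $\rho_s=\rho_0[1+d/Z(\rho_s)]$. Set $r=R\xi$, so that $u=\delta Wr/t$, and set $T=u^2/(2q)$.

These fields solve the Euler problem. The values at the front are the Rankine--Hugoniot conditions. Equation~\eqref{A1} says that $\rho(1-W)r^d/m$ is constant, which gives $1/\rho=r^{d-1}r_m$. Equation~\eqref{A2} says that $mT\exp(-c^{-1}\int Z\,d\rho/\rho)$ is constant, so the entropy depends on $m$ alone.

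The energy per unit mass is $(c+q)T=\mathcal H/m$, with $\mathcal H$ a function of $\xi$. Since $ZW=(1-W)(c+q)$, the energy flux is $pr^{d-1}u=d\delta\,\mathcal H/t$, and energy is conserved. The momentum equation follows because $u\ne0$. The amplitude of $R$ is fixed by $E_0$.

We now integrate inwards. On the rectangle $0\le\rho\le\rho_s$, $0\le q\le c$, the coefficient of $(\ln q)'$ in Eq.~\eqref{A2} is at least $W$. By Cramer's rule, the determinant $\mathcal D$ of the system and $(\ln\rho)'$ have positive lower bounds there, and
\[
cN\mathcal D\,(\ln q)'=c(c+q)-Z(q-1)+\frac{zW}Z\big[c(c+q)-Z(c-1)\big].
\]
This is positive at $\rho=0$. At $q=c$ it has the sign of $d^2-(d-2)Z$, which is positive too. Indeed, $(d-2)Z(\rho_s)\ge d^2$ would imply $\rho_s\le\rho_0(2-2/d)$, contradicting Eq.~\eqref{Z}.

So the orbit stays in the rectangle, and first $\rho$ and then $q$ tend to zero exponentially. At $\rho=q=0$,
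\[
(\ln\rho)'=\frac c{c+1},\qquad (\ln q)'=\frac{c^2+1}{c(c+1)},\qquad (\ln\xi)'=\frac1{d+2a}.
\]
Hence $\rho\asymp\xi^{2a}$ and $q\asymp\xi^{2+2a}$. Every smooth function of $(\rho,q)$ that vanishes at the origin is $O(\xi^{2a})$ along the orbit, with all its derivatives.

By conservation of entropy, $p$ is a constant times $\rho^{1+1/c}[1+O(\rho)]/m$. It therefore tends to a positive limit $P_0t^{-d\delta}$. Integrating $(\ln\xi)'$ then defines $A$ and gives the bound on $I_E$. Integrating $p_r=-\rho r_{tt}$ from the center gives the bound on $p_E$. \qed

\section{The core equation}

In this appendix we prove Lemmas~\ref{lem:F} and~\ref{lem:g}. With $y=\ell\eta$, $b\tau=\ell^b-1$ and $f=\ell^{-a}g$, Eq.~\eqref{g} becomes
\be\label{f}
f_\tau=f^3\Delta f,\qquad\text{that is,}\qquad (f^{-2})_\tau=-2\Delta f .
\ee
This is a super-fast diffusion equation for the density $f^{-2}$. Fila and Winkler~\cite{fw} studied its solutions with growing data, including self-similar ones. We give direct proofs, because we need derivative bounds and a rate of convergence.

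\emph{Proof of Lemma~\ref{lem:F}.} Consider the regular solution with $F(0)=1$. Put $H=-\eta F'/F$ and $Y=\eta^2/F^3$, so that $U=H/Y$. With a dot for $\eta\,d/d\eta$,
\[
\dot Y=Y(2+3H),\quad \dot H=H(H-d+2)+Y(a-H),\quad \dot U=a-dU-YU(1+2U).
\]
We have $U(0)=a/d$. The last equation shows that $U$ cannot reach zero, and then that $U\le a/d$. It also gives $H-a\le-\dot U$. So $F$ is decreasing and cannot vanish at finite $\eta$, and the solution is global.

Now $Y\ge\eta^2\to\infty$, and $\dot U\le a-YU$ forces $U\to0$. Then $\dot H=Y[a-(1+o(1))H]$, so $H\to a$.

Any solution of $\dot\omega=-(1+o(1))Y\omega+O(1)$ is $O(1/Y)$, as the equation for $Y\omega$ shows. This applies to $\omega=H-a$. By induction it applies to each derivative of $H$, on differentiating the equation for $H$. Thus $\eta^aF$ has a positive limit, $Y\asymp\eta^b$, and the tail bounds follow.

Every regular positive solution has the form $k^{-2/3}F(k\eta)$, and exactly one $k>0$ makes the limit equal to one. \qed

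\emph{Proof of Lemma~\ref{lem:g}.} The function $f_*=(b\tau)^{-a/b}F(y/(b\tau)^{1/b})$ solves Eq.~\eqref{f} with initial value $y^{-a}$. By Lemma~\ref{lem:F}, $g_*=\ell^af_*$ obeys the tail bounds in (a). The time derivatives are obtained from the equation.

For each $B>0$, $Bf_*(y,B^3\tau+1)$ is a solution comparable to $(y+\ell)^{-a}$. At $\tau=0$ it lies below the cap for small $B$ and above it for large $B$. Solving on large balls between these two barriers and passing to the limit gives a global radial solution $f\asymp(y+\ell)^{-a}$. Interior parabolic estimates~\cite{lsu}, after local rescaling, bound each derivative of $g$ by a power of $1+\eta$, uniformly in time.

The difference $\omega=f-f_*$ solves
\[
\omega_\tau=f^3\Delta\omega+\mathcal V\omega,\qquad \mathcal V=(f^2+ff_*+f_*^2)\Delta f_*=O(y^{-b})\quad\text{for }y\ge\ell .
\]
Since $\ell_\tau/\ell=\ell^{-b}$, for any $k>a$ the function $\ell^{k-a}y^{-k}$ is a supersolution in $y\ge\Lambda\ell$, once $\Lambda$ is large enough. In that region $\omega$ vanishes initially and at infinity, and it is $O(\ell^{-a})$ on the inner boundary. By the maximum principle, $g-g_*=O(\eta^{-k})$ for every $k$. Interpolation with the polynomial bounds extends this decay to all derivatives. This proves (a).

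For (b) it is enough to take $\tau\ge1$. Consider the excess mass
\[
\mathcal M(y,\tau)=\int_0^y(f^{-2}-f_*^{-2})\,y^{d-1}dy .
\]
Write $f^{-2}-f_*^{-2}=-\omega/\mathcal A$, where $\mathcal A>0$. Then
\[
\mathcal M_\tau=2y^{d-1}\partial_y\big(\mathcal A\,y^{1-d}\mathcal M_y\big).
\]
This equation has no term of order zero. Moreover $\mathcal M$ vanishes at $y=0$ and tends to a constant $\mathcal M_\infty$, independent of $\tau$, as $y\to\infty$. By the maximum principle, $\mathcal M$ is bounded uniformly in time.

In the variable $\eta$, the function $g^{-2}-g_*^{-2}$ is the divergence of the radial field $\ell^{-(d+2a)}\mathcal M\eta^{1-d}$. The $L^1$ norm of this field on any unit ball is $O(\ell^{-(d+2a)})$. Interpolate with the uniform derivative bounds and the rapid decay found above. It follows that $g-g_*$ and its space derivatives are $O(\ell^{-\sigma}(1+\eta)^{-k})$ for every $\sigma<d+2a$ and every $k$.

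Finally, $g_*$ is obtained from $F$ by a dilation with factor $1+O(\ell^{-b})$, and $b>d+2a$. This proves (b). \qed

If $\mathcal M_\infty\ne0$, its conservation rules out any exponent larger than $d+2a$ in (b). The relaxation exponent $\beta$ of the core equation is therefore sharp.

\begin{thebibliography}{99}
\bibitem{taylor} G.I. Taylor, Proc. R. Soc. Lond. A \textbf{201}, 159 (1950)
\bibitem{vn} J. von Neumann, in \emph{Collected Works}, vol.~6 (Pergamon, 1963), p.~219
\bibitem{sedov} L.I. Sedov, \emph{Similarity and Dimensional Methods in Mechanics} (Academic Press, 1959)
\bibitem{joy2} J.P. Joy, R. Rajesh, J. Stat. Phys. \textbf{184}, 3 (2021)
\bibitem{joy3} J.P. Joy, S.N. Pathak, R. Rajesh, J. Stat. Phys. \textbf{182}, 34 (2021)
\bibitem{chak} S. Chakraborti, S. Ganapa, P.L. Krapivsky, A. Dhar, Phys. Rev. Lett. \textbf{126}, 244503 (2021)
\bibitem{ganapa} S. Ganapa, S. Chakraborti, P.L. Krapivsky, A. Dhar, Phys. Fluids \textbf{33}, 087113 (2021)
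\bibitem{kr} A. Kumar, R. Rajesh, Blast waves in two and three dimensions: Euler versus Navier Stokes equations, arXiv:2111.09213
\bibitem{singh} S.K. Singh, S. Chakraborti, A. Dhar, P.L. Krapivsky, Blast waves in the zero temperature hard sphere gas: double scaling structure, arXiv:2211.10315
\bibitem{kr2} A. Kumar, R. Rajesh, J. Stat. Phys. \textbf{192}, 17 (2025); arXiv:2409.17799
\bibitem{sychev} V.V. Sychev, On the theory of a strong explosion in a heat-conducting gas, J. Appl. Math. Mech. \textbf{29} (1965)
\bibitem{tt} I.M. Troyanova, V.A. Tupchiev, Comput. Math. Math. Phys. \textbf{49}, 1151 (2009)
\bibitem{hwy} F. Huang, X. Wu, Q. Yuan, Viscous asymptotic profiles and global dynamics of piston-driven spherical shocks, arXiv:2612.10397
\bibitem{gx} J. Goodman, Z. Xin, Arch. Ration. Mech. Anal. \textbf{121}, 235 (1992)
\bibitem{dafermos} C.M. Dafermos, Arch. Ration. Mech. Anal. \textbf{70}, 167 (1979)
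\bibitem{ks} A.V. Kazhikhov, V.V. Shelukhin, J. Appl. Math. Mech. \textbf{41}, 273 (1977)
\bibitem{lsu} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type} (AMS, 1968)
\bibitem{tani} A. Tani, Publ. Res. Inst. Math. Sci. \textbf{13}, 193 (1977)
\bibitem{fw} M. Fila, M. Winkler, Slow growth of solutions of super-fast diffusion equations with unbounded initial data, arXiv:1605.04150
\end{thebibliography}

\end{document}
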